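\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\inv}{inv}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title[Geometric interpolation by polynomial curves]{Geometric interpolation by polynomial curves: the H\"ollig--Koch order up to two in every dimension and degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Rababah, and H\"ollig and Koch, conjectured that real polynomial curves of degree $n$ interpolate a generic smooth curve in $\R^d$ at $m=n+1+\lfloor (n-1)/(d-1)\rfloor$ nearby points, with approximation order $m$. We prove this with $m-2$ in place of $m$, for all $n$ and $d$, and for every curve whose first $d$ derivatives are linearly independent. The best general order known before was $n+1+\lfloor (n+1)/(2d-1)\rfloor$. We also obtain the full order $m$ in a range of degrees, which for even $d$ includes all $n\le 3d-3$. The proofs use torus degenerations, Belyi functions of weighted trees, and the degree of a real quasi-homogeneous map.
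\end{abstract}

\maketitle

\section{Introduction}

A polynomial curve of degree $n$ in $\R^d$ can be passed through $n+1$ points at prescribed parameter values. In \emph{geometric interpolation} the parameter values are unknowns too. Up to affine reparametrization the curve has $d(n+1)-2$ coefficients, and each point imposes $d-1$ conditions. Hence the expected number of interpolation points is
\[ m=m(n,d)=n+1+\left\lfloor \frac{n-1}{d-1}\right\rfloor . \]
Rababah \cite{R1}, and H\"ollig and Koch \cite{HK}, conjectured that under generic assumptions $m$ nearby points of a smooth curve can be interpolated, with error $O(h^m)$ on an arc of length $h$. The equations are nonlinear, and the difficulty is to find a \emph{real} solution.

Most earlier work concerns the plane. It includes the sixth order cubic scheme of de Boor, H\"ollig and Sabin \cite{BHS}, the degrees $n\le5$ \cite{MS,JKKZ}, one-point interpolation in squarefree degree \cite{Br}, and Kozak's treatment of planar data in every degree \cite{K}. In higher dimension the case $n=d$ is studied in \cite{MS,KZ}. For arbitrary $n$ and $d$ the best results we know of are due to Rababah \cite{R1,R2}. He obtained the order $m$ for a particular set of curves of positive measure, and the order $n+1+\lfloor (n+1)/(2d-1)\rfloor$ in general. This is at most about half of the conjectured gain over $n+1$.

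The main goal of this paper is to prove that the order $m-2$ is attained in every dimension and degree. We assume only that the first $d$ derivatives of the curve are linearly independent, and the interpolation points may coincide in any way. For example, for $d=4$ and $n=60$ the conjectured order is $80$, Rababah's order is $69$, and ours is $78$.

The same method gives the full order $m$ in a range of small degrees. One of these cases rests on a signed count of real solutions, whose value is a Catalan number. Outside this range we fall short of the conjecture: we show that the best order is $m-2$, $m-1$ or $m$, but we do not decide which.

\section{Structure of the paper}

In Section~\ref{sec:model} we define attainable orders and state the results, Theorems~\ref{main} and~\ref{exact}. We then use a scaling action with positive weights to reduce the problem to the moment curve $(x,x^2,\dots,x^d)$. What remains is to find a real polynomial whose first $d$ powers have a common gap in their coefficients, in a way that survives perturbation.

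In Section~\ref{sec:explicit} we write down such polynomials for small $n$ and for two residue classes of $n$ modulo $d-1$. The other residue classes need an auxiliary power series, which we construct from a plane tree in Section~\ref{sec:trees}. In Section~\ref{sec:general} we use it to finish the proof of Theorem~\ref{main}.

Section~\ref{sec:degree} treats the degree $n=2d-1$ and completes the proof of Theorem~\ref{exact}. It does not depend on Sections~\ref{sec:trees} and~\ref{sec:general}.

\smallskip

We assume $d\ge2$ and $n\ge1$, and we write
\[ n-1=(d-1)\sigma+\rho,\quad 0\le\rho\le d-2,\qquad\text{so that}\qquad m=n+1+\sigma=d\sigma+\rho+2. \]
Polynomials and power series are real unless we say otherwise. The coefficient of $t^j$ in $F$ is denoted by $[t^j]F$. We use the Lagrange inversion formula in the following form: if $y=u\,G(y)$ with $G(0)\ne0$, then
\begin{equation}\label{eq:lagrange}
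[u^h]\,F(y(u))=\frac1h\,[y^{h-1}]\,F'(y)G(y)^h\qquad (h\ge1).
\end{equation}

\section{Attainable orders and the moment curve}\label{sec:model}

\subsection{Attainable orders}
A smooth curve $f$ in $\R^d$ is \emph{nondegenerate} at $x_0$ if $f'(x_0),\dots,f^{(d)}(x_0)$ are linearly independent. For $d=3$ this means that the curvature and the torsion are nonzero.

\begin{definition}
An integer $M$ is \emph{attainable} for $(n,d)$ if, for every smooth curve $f$ in $\R^d$ that is nondegenerate at $x_0$, there are $\delta,C>0$ with the following property. For all $x_1,\dots,x_M\in I=[x_0-\delta,x_0+\delta]$ there are a real polynomial curve $p$ of degree at most $n$ and a smooth function $\tau:I\to\R$ with $C^{-1}\le\tau'\le C$, such that $p'\neq0$ on $\tau(I)$ and
\begin{equation}\label{eq:error}
|f(x)-p(\tau(x))|\le C\prod_{i=1}^M|x-x_i|\qquad\text{for all }x\in I.
\end{equation}
\end{definition}

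By (\ref{eq:error}) the curve $p$ passes through the points $f(x_i)$ in the right order, with the corresponding contact at repeated nodes. The error on an interval of length $h$ containing the nodes is at most $Ch^M$. In particular, a compact nondegenerate arc is approximated with error $O(K^{-M})$ by a continuous curve made of $K$ polynomial pieces of degree at most $n$.

Ordinary Hermite interpolation shows that $n+1$ is attainable. If $M$ is attainable, then so is every smaller order, since we can add nodes.

\begin{theorem}\label{main}
For all $n$ and $d$ the order $m-2$ is attainable.
\end{theorem}

\begin{theorem}\label{exact}
The order $m$ is attainable if $d\sigma\le n$, and also if $n=2d-1$ and $d$ is even. In particular, for even $d$ it is attainable for all $n\le 3d-3$.
\end{theorem}

\begin{remark}
The order $m+1$ is never attainable. Indeed, the $m$-jets of unparametrized nondegenerate curves through a given point form a manifold of dimension $(d-1)m=dn+d-2-\rho$. The jets of polynomial curves of degree at most $n$ depend on at most $dn-1$ parameters.

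Some nondegeneracy assumption is necessary: a regular polynomial curve of degree at most $n$ cannot have contact of order $n+2$ with $(x,x^{n+1},0,\dots,0)$ at the origin.
\end{remark}

\subsection{Reduction to the moment curve}
As is usual in this subject \cite{R1,MS,JKKZ}, we take the reparametrization as the unknown. Let $M=n+1+q$ with $q\ge1$, and let $\mathcal A$ be the space of polynomials $\varphi=a_1t+\dots+a_{M-1}t^{M-1}$. The \emph{model map} is
\[ H:\mathcal A\to\R^{dq},\qquad H(\varphi)=\big([t^j]\varphi^k\big)_{1\le k\le d,\ n<j<M}. \]
A zero of a map is \emph{regular} if the differential there is surjective. A zero $\varphi_0$ of $H$ is \emph{stable} if, on some $dq$-dimensional affine subspace through $\varphi_0$, it is an isolated zero of nonzero local degree. Regular zeros are stable.

\begin{proposition}\label{reduction}
If $H$ has a stable zero with $a_1>0$, then $M$ is attainable.
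\end{proposition}

\begin{proof}
Choose a closed $dq$-dimensional ball $D\subset\{a_1>0\}$ around the stable zero, such that $H$ does not vanish on $\partial D$ and has nonzero Brouwer degree on $D$.

We may assume that $x_0=0$. After an affine transformation of $\R^d$ the components of $f$ are $f_k(x)=x^k+O(x^{d+1})$. As $\varepsilon\to0$, the rescaled components $\varepsilon^{-k}f_k(\varepsilon x)$ converge to $x^k$ with all derivatives. This rescaling is a linear change of the parameter and of $\R^d$. So we may fix a small $\varepsilon>0$, replace $f$ by the rescaled curve, and assume that
\[ H_f(\varphi)=\big([t^j]f_k(\varphi(t))\big)_{1\le k\le d,\ n<j<M} \]
does not vanish on $\partial D$ and has nonzero degree on $D$. Here the brackets denote Taylor coefficients.

For small $\delta$, every $\varphi\in D$ has a local inverse $\tau_\varphi$ on $I=[-\delta,\delta]$ with $\tau_\varphi(0)=0$. Its derivative lies between two positive constants independent of $\varphi$. Given $\mathbf x=(x_1,\dots,x_M)\in I^M$, let $p_{\varphi,\mathbf x}$ be the Hermite interpolant of degree less than $M$ to $f\circ\varphi$ at the nodes $\tau_\varphi(x_i)$. Its coefficients of $t^{n+1},\dots,t^{M-1}$ form a continuous function of $(\varphi,\mathbf x)$, which equals $H_f(\varphi)$ at $\mathbf x=0$. By homotopy invariance of the degree we can shrink $\delta$ so that this function has a zero $\varphi\in D$ for every $\mathbf x\in I^M$.

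For this $\varphi$ the curve $p=p_{\varphi,\mathbf x}$ has degree at most $n$. The $M$th derivative of $f\circ\varphi$ is bounded uniformly in $\varphi\in D$, so the interpolation remainder formula gives (\ref{eq:error}) with $\tau=\tau_\varphi$. By Rolle's theorem $p'-(f\circ\varphi)'=O(\delta^{M-1})$ on $\tau(I)$. Hence $p'\ne0$ there if $\delta$ is small.
\end{proof}

\subsection{A criterion for regularity}

\begin{lemma}\label{criterion}
Suppose that there is no nonzero polynomial $P(t,x)$ with $\deg_tP<q$, $\deg_xP<d$ and $P(t,\varphi(t))=O(t^{M-1})$. Then the differential of $H$ at $\varphi$ is surjective.
\end{lemma}

\begin{proof}
A linear combination of the components of the differential, with coefficients $c_{kj}$, sends $\psi\in\mathcal A$ to
\[ \sum_{k,j} c_{kj}\,[t^j]\,k\varphi^{k-1}\psi=[t^{M-1}]\,P(t,\varphi)\psi,
\qquad P=\sum_{k,j}k\,c_{kj}\,t^{M-1-j}x^{k-1}. \]
If this vanishes for $\psi=t,\dots,t^{M-1}$, then $P(t,\varphi)=O(t^{M-1})$. So $P=0$, and all $c_{kj}$ vanish.
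\end{proof}

Table~\ref{zeros} lists the stable zeros that we will use.

\begin{table}[ht]
\caption{Stable zeros of the model map}\label{zeros}
\begin{tabular}{|l|l|l|l|}
\hline
range & order $M$ & zero & reference\\
\hline
$n\ge d$ & $n+1+\lfloor n/d\rfloor$ & $t+t^{\lfloor n/d\rfloor}$ & Proposition~\ref{binomial}\\
$\rho=0$, $\sigma\ge3$ & $m-2$ & $t+t^\sigma$ & Proposition~\ref{binomial}\\
$\rho=1$, $\sigma\ge d$ & $m-1$ & $t\,Y(t^\sigma)$ & Proposition~\ref{rhoone}\\
$\rho\ge2$, $\sigma\ge d+2$ & $m-2$ & $t+\varepsilon t\,\zeta(t^\sigma)+O(\varepsilon^2)$ & Proposition~\ref{rhogeneral}\\
$n=2d-1$, $d$ even & $m$ & $t$ & Theorem~\ref{catalan}\\
\hline
\end{tabular}
\end{table}

\section{Explicit zeros of the model map}\label{sec:explicit}

\subsection{Binomials}

\begin{proposition}\label{binomial}
The order $n+1+\lfloor n/d\rfloor$ is always attainable. If $\rho=0$ and $\sigma\ge3$, then $m-2$ is attainable.
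\end{proposition}

\begin{proof}
Let $\varphi=t+t^s$, where $s\ge q$ and $(d-1)s\le n$. The polynomials $t^i\varphi^k$ with $0\le i<q$ and $0\le k<d$ have distinct degrees, all at most $q-1+n=M-2$. By Lemma~\ref{criterion} the differential of $H$ at $\varphi$ is surjective. By Proposition~\ref{reduction} it remains to choose $q$ and $s$ so that $H(\varphi)=0$.

For the first statement we may assume that $n\ge d$. Take $s=q=\lfloor n/d\rfloor$. Then $\varphi,\dots,\varphi^d$ all have degree at most $n$.

For the second statement take $s=\sigma$ and $q=\sigma-2$, so that $n=(d-1)\sigma+1$ and $M=d\sigma$. Then $\varphi,\dots,\varphi^{d-1}$ and $\varphi^d-t^M$ have degree at most $n$.
\end{proof}

\subsection{A generalized binomial series}

\begin{proposition}\label{rhoone}
If $\rho=1$ and $\sigma\ge d$, then $m-1$ is attainable.
\end{proposition}

\begin{proof}
Here $d\ge3$, $n=(d-1)\sigma+2$, $q=\sigma-1$ and $M=d\sigma+2$. Put $\kappa=2/(d-1)$, and let $Y_0(u)=1+u+\cdots$ be the solution of
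\[ u=(Y_0-1)\,Y_0^{\kappa}. \]
Applying (\ref{eq:lagrange}) to $y=Y_0-1$ we get
\[ [u^{d-1}]\,Y_0^k=\frac{k}{d-1}\binom{k-3}{d-2}=0\qquad\text{for }3\le k\le d. \]
Let $Y$ be the truncation of $Y_0$ to degree at most $d-1$, and let $\varphi=t\,Y(t^\sigma)$. The exponents occurring in $\varphi^k$ have the form $k+h\sigma$. For $1\le k\le d$ such an exponent lies strictly between $n$ and $M$ only if $h=d-1$ and $k\ge3$, or if $h=d$ and $k=1$. In both cases $[u^h]Y^k=0$. Thus $H(\varphi)=0$.

Suppose that $P(t,\varphi)=O(t^{M-1})$, with $P$ as in Lemma~\ref{criterion}. Group the monomials $t^ix^k$ of $P$ by the residue $r\in\{0,\dots,\sigma-1\}$ of $i+k$ modulo $\sigma$. As $i\le\sigma-2$ and $k\le d-1$, either $i+k=r$ and $k\le r$, or $i+k=r+\sigma$ and $k\ge r+2$. So the group contributes $t^r\big(R(Y)+uS(Y)\big)$ to $P(t,\varphi)$, where $u=t^\sigma$. Here $\deg R\le\min(r,d-1)$, and $S$ involves only the exponents $r+2,\dots,d-1$.

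Different groups cannot cancel each other, so $R(Y)+uS(Y)=O(u^d)$. Since $Y\equiv Y_0 \pmod{u^d}$, the function
\[ R(y)+(y-1)\,y^\kappa S(y) \]
vanishes to order at least $d$ at $y=1$. It is a linear combination of at most $d$ distinct real powers of $y$: at most $d$ if $S=0$, and at most $(r+1)+(d-1-r)$ otherwise. Substituting $y=e^v$ and using the Vandermonde determinant, we see that all coefficients vanish. The two summands have no exponent in common, so $R=S=0$. Hence $P=0$, the zero $\varphi$ is regular, and Proposition~\ref{reduction} applies.
\end{proof}

\section{Weighted trees and Pad\'e approximation}\label{sec:trees}

For $\rho\ge2$ we will need a power series for which two consecutive powers have prescribed gaps, and which has no unusually good rational approximation. The first property comes from a Belyi function, and the second from the position of its zeros and poles.

\subsection{A real Belyi function}
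Pairs of polynomials with powers that are as close as possible correspond to weighted plane trees; see Pakovich and Zvonkin \cite{PZ}. We choose a tree for which all roots of one of the two polynomials are positive.

We use the Riemann existence theorem in the following form \cite[Ch.~1--2]{LZ}. Let $G$ be a connected graph embedded in the sphere, in which every edge joins a black and a white vertex, and mark a point in each face. Then the sphere can be identified with $\CC\mathbb P^1$ so that there is a complex rational function $F$ with these properties:
\begin{itemize}
\item the zeros of $F$ are the black vertices and its poles are the white vertices, with multiplicities equal to the valencies;
\item $F-1$ vanishes to order $e$ at the marked point of a face with $2e$ sides.
\end{itemize}
One constructs $F$ by joining each marked point to the corners of its face, mapping the resulting triangles alternately onto the upper and the lower half plane, and pulling back the complex structure. Suppose that a reflection $\iota$ of the sphere preserves the colored graph and the marked points. Then $\iota$ exchanges the two kinds of triangles, and the maps can be chosen so that $F\circ\iota=\overline F$. In this case $\iota$ is antiholomorphic.

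\begin{proposition}\label{tree}
Let $b,b'\ge1$ and $b+b'=d-1$. There are real polynomials $A$ and $B$ of degrees $b$ and $b'$, with $A(0)=B(0)=1$, such that
\[ A^d\equiv B^{d-1}\pmod{z^{d-1}}, \]
and one of $A$ and $B$ has only positive real roots.
\end{proposition}

\begin{proof}
We construct a tree with positive integer weights on its edges. It has $b$ black vertices of total weight $d$, $b'$ white vertices of total weight $d-1$, and one further vertex $*$. Consider a path
\[ w_1,\ v_1,\ w_2,\ v_2,\ \dots \]
with $w_i$ white and $v_i$ black. Give the edge $w_iv_i$ the weight $d-i$, and the edge $v_iw_{i+1}$ the weight $i$.
\begin{itemize}
\item If $b<b'$, end the path at $*=v_{b+1}$, and attach $b'-b-1$ white leaves to $*$ by edges of weight $d-1$.
\item If $b\ge b'$, end the path at $*=w_{b'+1}$, and attach $b-b'$ black leaves to $*$ by edges of weight $d$.
\end{itemize}
All weights are positive, and the vertices other than $*$ have the required total weights. In the first case all black vertices lie on the path, and in the second case all white vertices do. The tree has $d$ vertices and $d-1$ edges.

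Draw the path along a line in the plane, and draw the leaves symmetrically with respect to this line. If their number is odd, one of them lies on the line beyond $*$. Replace each edge of weight $e$ by $e$ parallel edges, keeping the symmetry. The outer face of the resulting graph has $2(d-1)$ sides. Mark it at the point at infinity, and mark the other faces symmetrically.

Let $F$ be the corresponding rational function. Choose the coordinate $z$ so that the marked point of the outer face is $0$, the vertex $*$ is $\infty$, and $w_1$ is $1$. The reflection fixes these three points, so it is complex conjugation. Therefore $F=A^d/B^{d-1}$, with real polynomials $A,B$ of degrees $b,b'$ and constant term $1$, and $F-1=O(z^{d-1})$.

The points $0$ and $\infty$ cut the fixed circle of the reflection into two arcs. The vertices of the path other than $*$ lie on the same arc as $w_1$, so they are positive.
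\end{proof}

\subsection{Normality}
The next lemma is a case of the classical normality of Pad\'e tables of Stieltjes functions \cite[Ch.~5]{BG}. We include the short proof.

\begin{lemma}\label{normal}
Let $g=\prod_{i=1}^e(1-c_iz)^{\kappa}$, where $c_i>0$ and $0<e|\kappa|<1$. Let $\alpha,\beta\ge0$, and let $R,S$ be real polynomials with $\deg R\le\alpha$ and $\deg S\le\beta$. If $R+gS=O(z^{\alpha+\beta+2})$, then $R=S=0$.
\end{lemma}

\begin{proof}
Dividing by $g$ exchanges the roles of $R$ and $S$ and replaces $\kappa$ by $-\kappa$. So we may assume that $\alpha\ge\beta$.

The function $g$ is holomorphic on $\CC\setminus[x_*,\infty)$, where $x_*=\min 1/c_i$, and its singularities on the cut are integrable. Away from the points $1/c_i$, the argument of the boundary value $g(x+i0)$ is $-\pi\kappa\nu$ for some $1\le\nu\le e$. Hence $\omega(x)=\operatorname{Im}g(x+i0)$ is nonzero and of constant sign there.

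For $j>\alpha$ we have $gS=o(|z|^j)$ at infinity, so Cauchy's formula gives
\[ [z^j](R+gS)=\frac1\pi\int_{x_*}^\infty S(x)\,x^{-j-1}\omega(x)\,dx. \]
These numbers vanish for $j=\alpha+1,\dots,\alpha+\beta+1$. A suitable linear combination of them shows that $\int_{x_*}^\infty S(x)^2x^{-\alpha-\beta-2}\omega(x)\,dx=0$. Thus $S=0$, and then $R=0$.
\end{proof}

\section{The remaining residue classes}\label{sec:general}

Assume now that $\rho\ge2$ and $\sigma\ge d+2$. We take $q=\sigma-2\ge d$, so that $M=m-2=d\sigma+\rho$. Put
\[ a=d-1-\rho,\qquad b=\rho-1. \]
Then $a,b\ge1$ and $a+b=d-2$.

\subsection{A second degeneration}
We look for zeros of $H$ of the form $\varphi=t(1+\varepsilon Z)$, where $Z=z_1t+\dots+z_{M-2}t^{M-2}$. We regard $Z$ as a power series modulo $t^{M-1}$. Call $w=j-k$ the \emph{weight} of the component $[t^j]\varphi^k$. It is positive, because $n\ge d$. The component equals
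\begin{equation}\label{eq:expand}
[t^w](1+\varepsilon Z)^k=\sum_{i=1}^d\binom ki\varepsilon^i\,[t^w]Z^i.
\end{equation}
The components of weight $w$ are indexed by $K_w=\{k:1\le k\le d,\ n<w+k<M\}$. Since $q\ge d$, the cardinality of this set is
\begin{equation}\label{eq:length}
\ell(w)=\max\Big(0,\ \min\big(d,\ w-(d-1)\sigma+a,\ d\sigma+b-w\big)\Big).
\end{equation}
Define the \emph{limit map} by
\[ L(Z)=\big([t^w]Z^i\big)_{w\ge1,\ 1\le i\le\ell(w)}. \]

\begin{lemma}\label{limit}
If $L$ has a regular zero, then $H$ has a regular zero with $a_1=1$.
\end{lemma}

\begin{proof}
The square matrix $\big(\binom ki\big)$, with $k\in K_w$ and $1\le i\le\ell(w)$, is invertible. Indeed, a polynomial in $k$ of degree at most $\ell(w)$ that vanishes on $K_w\cup\{0\}$ is zero. Apply the inverse matrix to the functions (\ref{eq:expand}) of weight $w$, and divide the $i$th resulting function by $\varepsilon^i$. We obtain polynomials in $(\varepsilon,Z)$ of the form $[t^w]Z^i+O(\varepsilon)$.

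Doing this for all $w$ gives a polynomial family of maps $L_\varepsilon$ with $L_0=L$. For $\varepsilon\ne0$ the map $L_\varepsilon$ differs from $Z\mapsto H(t+\varepsilon tZ)$ by an invertible linear transformation of the target. By the implicit function theorem, a regular zero of $L_0$ deforms to a regular zero of $L_\varepsilon$ for small $\varepsilon$.
\end{proof}

\subsection{A zero with cyclic symmetry}
Take $A$ and $B$ from Proposition~\ref{tree}, with $\deg A=b$ and $\deg B=d-1-b$. Put
\[ g=B^{-1/d},\qquad\text{so that}\qquad g\equiv A^{-1/(d-1)}\pmod{z^{d-1}}. \]
One of $A$ and $B$ has only positive roots, and both degrees lie between $1$ and $d-2$. Hence $g$ agrees modulo $z^{d-1}$ with a function to which Lemma~\ref{normal} applies.

Let $z=\zeta(u)=u+\cdots$ be the compositional inverse of $u=z\,g(z)$.

\begin{proposition}\label{rhogeneral}
The series $Z=\zeta(t^\sigma)$ is a regular zero of $L$. Consequently $m-2$ is attainable if $\rho\ge2$ and $\sigma\ge d+2$.
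\end{proposition}

\begin{proof}
Represent the residue classes modulo $\sigma$ by the integers $r$ with $-a<r\le\sigma-a$. By (\ref{eq:length}), only the weights $(d-1)\sigma+r$ and $d\sigma+r$ in the class of $r$ can carry components of $L$. The numbers of these components satisfy
\[ \ell'=\ell\big((d-1)\sigma+r\big)\le\min(d,a+r),\qquad \ell''=\ell(d\sigma+r)\le\max(0,b-r). \]

First we show that $L(Z)=0$. All exponents in $Z^i$ are divisible by $\sigma$, so only the class $r=0$ matters. By (\ref{eq:lagrange}),
\[ [u^h]\zeta^i=\frac ih\,[z^{h-i}]\,g^{-h}. \]
For $h=d$ and $1\le i\le b$ this vanishes, because $g^{-d}=B$ and $d-i>\deg B$. For $h=d-1$ and $1\le i\le a$ it vanishes too, because $g^{-(d-1)}\equiv A\pmod{z^{d-1}}$ and $\deg A<d-1-i\le d-2$.

Next we show that the differential at $Z$ is surjective. It is block diagonal with respect to the residue classes, so we fix $r$ and consider variations $t^r\eta(u)$ of $Z$, where $u=t^\sigma$. The power series $\eta$ is arbitrary if $r\ge1$, and it is an arbitrary multiple of $u$ if $r\le0$. Up to nonzero factors, the components of the block are
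\[ [u^{d-1}]\,\zeta^{i-1}\eta\quad(1\le i\le\ell'),\qquad [u^{d}]\,\zeta^{i-1}\eta\quad(1\le i\le\ell''). \]
A linear relation among them is a pair of polynomials $R,S$ with $\deg R<\ell''$ and $\deg S<\ell'$, such that
\[ [u^d]\,\big(R(\zeta)+uS(\zeta)\big)\eta=0\qquad\text{for all allowed }\eta. \]
We have to prove that $R=S=0$.

Suppose that $r>b$. Then $R=0$ and $\eta$ is arbitrary, so $S(\zeta)=O(u^d)$. Since $\deg S<d$, we get $S=0$.

Suppose that $r\le b$. Taking $\eta=u,\dots,u^d$ we get $R(\zeta)+uS(\zeta)=O(u^d)$, that is,
\[ R(z)+z\,g(z)S(z)=O(z^d). \]
If $R=0$, then $S=O(z^{d-1})$, and $S=0$ because $\deg S<a+b=d-2$. If $R\ne0$, then $R=zR_1$ with $R_1\neq0$, and
\[ R_1+gS=O(z^{d-1}),\qquad \deg R_1\le\alpha:=b-r-2,\qquad \deg S\le\beta:=a+r-1. \]
Here $\alpha,\beta\ge0$ and $\alpha+\beta+2=d-3$. The relation depends only on $g$ modulo $z^{d-1}$, so it contradicts Lemma~\ref{normal}.

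The last statement follows from Lemma~\ref{limit} and Proposition~\ref{reduction}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $n$ and $d$ be arbitrary again. If $\sigma\le d+1$, then $n\ge(d-1)\sigma+1\ge d(\sigma-1)$, and the first part of Proposition~\ref{binomial} gives the order $m-1$. If $\sigma\ge d+2$, apply Proposition~\ref{binomial}, \ref{rhoone} or \ref{rhogeneral}, according as $\rho=0$, $\rho=1$ or $\rho\ge2$.
\end{proof}

\section{The degree of the model map for $n=2d-1$}\label{sec:degree}

Let $n=2d-1$ and $M=m=2d+2$. On the hyperplane $a_1=1$ the model map goes from $\R^{2d}$ to $\R^{2d}$, so there is no parameter to spare. Here we use the singular zero $\varphi=t$. Let $C_e=\frac1{e+1}\binom{2e}{e}$ denote the Catalan numbers.

\begin{theorem}\label{catalan}
The point $\varphi=t$ is an isolated zero of $H$ on the hyperplane $a_1=1$. Its local degree is $\pm C_{d/2-1}$ if $d$ is even, and $0$ if $d$ is odd.
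\end{theorem}

The proof occupies the next three subsections. We find a fiber with only real points and count them with signs. Eremenko and Gabrielov \cite{EG} used this strategy for the real Wronski map.

\subsection{A twisted Wronskian}
Put $N=2d$ and $G(x)=x/\varphi^{-1}(x)=1+g_1x+\cdots$. The passage from $(a_2,\dots,a_{N+1})$ to $(g_1,\dots,g_N)$ is a triangular change of coordinates. By (\ref{eq:lagrange}) we have $[t^j]\varphi^k=\frac kj[x^{j-k}]G^j$. So, up to positive factors, the components of $H$ are
\begin{equation}\label{eq:two}
[x^i]G^N\quad(d\le i\le N-1),\qquad [x^i]G^{N+1}\quad(d+1\le i\le N).
\end{equation}

If some components of a map germ are part of a coordinate system, we may restrict the other components to their common zero set. This changes the local degree at most by a sign. In this way the component $[x^N]G^{N+1}$ eliminates $g_N$, which occurs in no other component.

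Now consider pairs of series $A=\sum\alpha_ix^i$ and $B=\sum\beta_jx^j$ modulo $x^N$, with $\alpha_0=\beta_0=1$. The coefficients of $x\big((N+1)A'B-NAB'\big)$ are
\[ \Psi_w=\sum_{i+j=w}c_{ij}\,\alpha_i\beta_j,\qquad c_{ij}=(N+1)i-Nj. \]
We apply the same principle in two ways to the map
\[ (\Psi_1,\dots,\Psi_{N-1},\ \alpha_d,\dots,\alpha_{N-1},\ \beta_{d+1},\dots,\beta_{N-1}):\R^{2N-2}\to\R^{2N-2}. \]
The $\Psi_w$ can replace the $\beta_j$ as coordinates, and their zero set consists of the pairs $(G^N,G^{N+1})$. Restricting to this set gives the remaining components of (\ref{eq:two}). Restricting to the zero set of the other components gives
\[ \Psi=(\Psi_1,\dots,\Psi_{2d-1}):\R^{d-1}\times\R^d\to\R^{2d-1}, \]
defined on pairs of polynomials with $\deg A\le d-1$ and $\deg B\le d$. So it suffices to study $\Psi$.

For $0\le i\le d-1$, $0\le j\le d$ and $(i,j)\ne(0,0)$ we have
\begin{equation}\label{eq:signs}
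c_{ij}>0\ \text{ if } i\ge j,\qquad c_{ij}<0\ \text{ if } i<j.
\end{equation}
If $(\deg A,\deg B)=(i,j)\neq(0,0)$, then $\Psi_{i+j}=c_{ij}\alpha_i\beta_j\ne0$. Hence the origin is the only zero of $\Psi$, even over $\CC$.

Give $\alpha_i$, $\beta_j$ and $\Psi_w$ the weights $i$, $j$ and $w$. Then $\Psi$ is quasi-homogeneous with positive weights. So it is a finite map, and its complex degree is the quotient of the products of the weights,
\begin{equation}\label{eq:bezout}
\frac{(2d-1)!}{(d-1)!\,d!}=\binom{2d-1}{d}.
\end{equation}
Its real local degree at the origin is the signed number of real preimages of any regular value.

\subsection{A fiber with only real points}
Consider the equations $\Psi_w=\varepsilon^{w(w+1)/2}$ for small $\varepsilon>0$. Let $\gamma$ be a lattice path from $(0,0)$ to $(d-1,d)$ with unit steps to the right and upward. Let its horizontal steps be taken at times $h_1<\dots<h_{d-1}$, and its vertical steps at times $v_1<\dots<v_d$. Substitute
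\[ \alpha_i=\varepsilon^{h_1+\dots+h_i}\hat\alpha_i,\qquad \beta_j=\varepsilon^{v_1+\dots+v_j}\hat\beta_j. \]
For $i+j=w$ the exponent of $\varepsilon$ in $\alpha_i\beta_j$ is a sum of $w$ distinct positive integers. It is at least $w(w+1)/2$, with equality exactly when $(i,j)$ lies on $\gamma$. Dividing the $w$th equation by $\varepsilon^{w(w+1)/2}$ and letting $\varepsilon\to0$, we obtain
\begin{equation}\label{eq:path}
c_{ij}\,\hat\alpha_i\hat\beta_j=1\qquad\text{for }(i,j)\in\gamma,\ (i,j)\ne(0,0).
\end{equation}

Each step of $\gamma$ introduces one new variable, so this system has a unique solution, which is real. With the variables in order of appearance its Jacobian matrix is triangular, and the diagonal entries are the reciprocals of the variables. Thus the solution persists, and stays nondegenerate, for small $\varepsilon$. Different paths give solutions of different orders of magnitude. By (\ref{eq:bezout}) these solutions make up the whole fiber.

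Let $\inv(\gamma)$ be the number of pairs consisting of a vertical step and a later horizontal step. The Jacobian of $\Psi$ at the solution belonging to $\gamma$ has the sign of
\begin{equation}\label{eq:jac}
(-1)^{\inv(\gamma)}\prod_{i=1}^{d-1}\hat\alpha_i\prod_{j=1}^{d}\hat\beta_j.
\end{equation}

\subsection{The signed count}
Extend $\gamma$ to $(d,d)$ by a horizontal step. This increases $\inv$ by $d$. The points on the diagonal cut the extended path into \emph{excursions}, each lying above or below the diagonal, and the last one lies above. An excursion from $(j,j)$ to $(i,i)$ has \emph{size} $i-j$. Its \emph{area} is the number of whole unit squares between it and the diagonal. Let $U$ be the total size of the upper excursions.

By (\ref{eq:signs}) and (\ref{eq:path}), the sign of $\hat\alpha_i\hat\beta_j$ along the path changes only at the first and last steps of upper excursions. For an upper excursion from $(j,j)$ to $(i,i)$, the first step reverses the signs of $\hat\beta_{j+1},\dots,\hat\beta_d$, and the last step reverses those of $\hat\alpha_i,\dots,\hat\alpha_{d-1}$. These are $(d-j)+(d-i)$ reversals. So the product of the variables in (\ref{eq:jac}) has sign $(-1)^U$.

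A lower excursion of size $l$ has $\inv=\binom l2-\area$, and an upper one has $\inv=\binom l2+l+\area$. Two different excursions of sizes $l$ and $l'$ contribute $ll'$ further pairs. Therefore
\[ \inv(\gamma)+d\equiv\binom d2+U+\sum\area\pmod 2. \]
Up to a sign depending only on $d$, the sign of (\ref{eq:jac}) is thus the product of $(-1)^{\area}$ over all excursions.

Let $E(x)=\sum(-1)^{\area}x^{\mathrm{size}}$, summed over the lower excursions starting at $(0,0)$. The upper excursions give the same series. Removing the first and last steps of a lower excursion of size $l$ leaves an arbitrary sequence of lower excursions of total size $l-1$, and lowers the area by $l-1$. Hence
\[ E(x)\big(1-E(-x)\big)=x. \]
Replacing $x$ by $-x$ and subtracting gives $E(x)-E(-x)=2x$. So $E^2-(1+2x)E+x=0$, and $1-2E=\sqrt{1+4x^2}-2x$. The last excursion is upper and the others are arbitrary, so the local degree is, up to sign, the coefficient of $x^d$ in
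\[ \frac{E}{1-2E}=\frac{\sqrt{1+4x^2}+2x-1}{2}=x+\sum_{e\ge1}(-1)^{e-1}C_{e-1}\,x^{2e}. \]
This proves Theorem~\ref{catalan}.\qed

\begin{proof}[Proof of Theorem~\ref{exact}]
If $d\sigma\le n$, then $\lfloor n/d\rfloor\ge\sigma$, and Proposition~\ref{binomial} applies. If $n=2d-1$ and $d$ is even, then $\varphi=t$ is a stable zero by Theorem~\ref{catalan}, and Proposition~\ref{reduction} applies. Finally, $\sigma=0$ for $n<d$, $\sigma=1$ for $d\le n\le2d-2$, and $\sigma=2$ for $2d-1\le n\le3d-3$. So $d\sigma\le n$ holds for all $n\le3d-3$ except $n=2d-1$.
\end{proof}

\end{document}
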